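# Retracts of higher codimension and finiteness properties of graph-wreath products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castellano and Corob Cook proved that type $\mathrm{FP}_n$ passes to quasi-retracts of totally disconnected locally compact groups. We define retracts of codimension $p$, with quasi-retracts as the case $p=0$, and prove that they inherit type $\mathrm{FP}_{n-p}$. The loss of $p$ is optimal. We use this to determine exactly when a graph-wreath product has type $\mathrm F_n$, or type $\mathrm{FP}_n$ over a given ring. The answer is new even for discrete lamplighter groups $(\mathbb Z/2)\wr_X H$. It solves a problem of Kropholler and Martino and proves their conjecture on type $\mathrm{FP}_n$.

## 1. Introduction

Throughout, $R$ is a non-zero commutative ring and $n\ge1$ is an integer. We write t.d.l.c. for "totally disconnected locally compact", which includes discrete groups.

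We use the definitions of [CC]. A *proper permutation module* of a t.d.l.c. group $G$ is a direct sum of modules $R[G/O]$ with $O$ compact open. A discrete $RG$-module has type $\mathrm{FP}_m$ if it has a resolution by proper permutation modules that are finitely generated in degrees $\le m$. The group has type $\mathrm{FP}_m(R)$ if the trivial module $R$ has type $\mathrm{FP}_m$. It has type $\mathrm F_m$ if there is a contractible $G$-CW-complex with compact open stabilisers and finitely many orbits of cells in dimensions $\le m$. For discrete groups these are the usual notions.

Let $B,H$ be t.d.l.c. groups and let $A\le B$ be compact open. Let $H$ act with open vertex stabilisers on a simplicial graph $\Gamma$ with vertex set $V\neq\emptyset$. Let $N=B^{\Gamma,A}$ be generated by the compact group $U=A^V$ and copies $B_v=\{t_v:t\in B\}$ of $B$, for $v\in V$, subject to these relations:

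* **(R1)** for $a\in A$, the element $a_v$ is the element of $U$ with entry $a$ at $v$ and $1$ elsewhere;
* **(R2)** $B_v$ commutes with $A^{V\setminus\{v\}}$;
* **(R3)** $B_v$ commutes with $B_w$ whenever $\{v,w\}$ is an edge.

The *graph-wreath product* is $B\wr^A_\Gamma H=N\rtimes H$. It is a t.d.l.c. group in which $U\rtimes H$ is open [CC, Proposition 6.1]. For discrete groups and $A=1$ it is the group studied in [KM]. For the complete graph on a set $X$ it is the wreath product $B\wr_X^AH$ of [Co2].

A *$p$-clique* is a set of $p$ pairwise adjacent vertices. Consider the condition

> $(*)_n^R$: for $1\le p\le n$, the group $H$ has finitely many orbits of $p$-cliques, and their stabilisers have type $\mathrm{FP}_{n-p}(R)$.

### Previous results

Types $\mathrm{FP}_n(R)$ and $\mathrm F_n$ pass to quasi-retracts of compactly generated t.d.l.c. groups, and so are quasi-isometry invariants. This is [CC, Theorem 5.5], which extends Alonso's theorem for discrete groups [Al].

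For discrete wreath and graph-wreath products, the following was known.

* Cornulier [Co1] characterised the finitely presented wreath products. Bartholdi, Cornulier and Kochloukova [BCK] characterised type $\mathrm{FP}_2(\mathbb Z)$. They also characterised types $\mathrm{FP}_n(\mathbb Z)$ and $\mathrm F_n$, in terms of $(*)_n^{\mathbb Z}$, when $B$ has infinite abelianisation.
* Kropholler and Martino [KM] showed that a graph-wreath product has type $\mathrm F_n$ if $B$ and $H$ do and $(*)_n^{\mathbb Z}$ holds. For $B\ne1$ they proved the converse if $n\le2$, if $B$ has infinite abelianisation, or if $H$ is polycyclic-by-finite. They left the general characterisation open, and suggested that weaker conditions over finite fields might suffice for some $B$. They also conjectured the $\mathrm{FP}_n$ version of their sufficient condition.
* Fournier-Facio, Kropholler, Lyman and Zaremsky [FKLZ, Appendix A] weakened "$B$ has infinite abelianisation" to "$B$ is infinite", and restated the homological conjecture for graph-wreath products. This is the best result I know of; it is the form used in [FWZ].

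In the t.d.l.c. setting, [CC, §6] treats graph-wreath products for $n\le2$. For larger $n$ it treats wreath products, and proves necessity under extra hypotheses such as a surjection $B\to\mathbb Z$.

### New results

A map $f$ of metric spaces is *coarsely Lipschitz* if $\operatorname{dist}(fx,fy)\le\Phi(\operatorname{dist}(x,y))$ for some non-decreasing function $\Phi$. A space $K$ is a *coarse retract* of $X$ if there are coarsely Lipschitz maps $K\to X\to K$ whose composite is at bounded distance from the identity. For word metrics this is the same as a quasi-retract. Write $\mathcal N_r(W)$ for the set of points at distance at most $r$ from some point of $W$.

Let $Y\subseteq X$ and let $c=(c_1,\dots,c_p):Y\to\{0,1\}^p$ be surjective. For a face $E$ of the cube $I^p=[0,1]^p$, including $I^p$ itself, put $Y_E=c^{-1}(E)$. A tuple of points of $Y$ is *full* if no $c_i$ is constant on it.

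**Definition.** A non-empty set $Z\subseteq X$ is a *core* of $(Y,c)$ if the following hold.

* **(Z1)** There is $r$ such that $Z\subseteq\mathcal N_r(Y_e)$ for every vertex $e$ of $I^p$.
* **(Z2)** For every $d$ there is $s(d)$ such that every full tuple of diameter $\le d$ lies in $\mathcal N_{s(d)}(Z)$.

A metric space is a *retract of codimension $p$* of $X$ if it is a coarse retract of a core of some such $(Y,c)$ for which every $Y_E$ is a coarse retract of $X$.

The model is $X=Y=\mathbb R^p\times W$, coloured by the signs of the first $p$ coordinates, with core $\{0\}\times W$. For $p=0$ a core is at finite Hausdorff distance from $Y$. So the retracts of codimension $0$ are exactly the coarse retracts.

**Theorem A.** *Let $G$ be a t.d.l.c. group of type $\mathrm{FP}_n(R)$, with the word metric of a compact generating set. Let $K$ be a compactly generated t.d.l.c. group with such a metric, or a closed subgroup of $G$ with the induced metric. If $K$ is a retract of codimension $p\le n$ of $G$, then $K$ has type $\mathrm{FP}_{n-p}(R)$.*

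The case $p=0$ is the homological part of [CC, Theorem 5.5]. We prove Theorem A for arbitrary metric spaces. Section 6 shows that $n-p$ is optimal for all $1\le p\le n$, and that the homotopical analogue fails already for $p=1$.

Stabilisers of $p$-cliques turn out to be retracts of codimension $p$ of the graph-wreath product. This leads to a complete classification.

**Theorem B.** *Let $G=B\wr^A_\Gamma H$ with $A\ne B$.*

1. *$G$ has type $\mathrm{FP}_n(R)$ if and only if $B$ and $H$ have type $\mathrm{FP}_n(R)$ and $(*)_n^R$ holds.*
2. *$G$ has type $\mathrm F_n$ if and only if $B$ and $H$ have type $\mathrm F_n$ and $(*)_n^{\mathbb Z}$ holds.*

The excluded case $A=B$ is degenerate: then $N$ is compact, and $G$ has the same finiteness properties as $H$.

Part (1) proves the conjectures of [KM] and [FKLZ], over every ring $R$. Necessity in both parts is new for finite $B$ and $n\geq 3$, even for discrete wreath products. Taking $\Gamma$ complete gives the following special case.

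**Corollary C.** *Let $B\ne1$ be a finite group and let a discrete group $H$ act on $X\ne\emptyset$. Then $B\wr_XH$ has type $\mathrm{FP}_n(R)$ if and only if, for $0\le p\le n$, the group $H$ acts on $X^p$ with finitely many orbits and with stabilisers of type $\mathrm{FP}_{n-p}(R)$. Moreover, $B\wr_XH$ has type $\mathrm{FP}_n(R)$, or type $\mathrm F_n$, if and only if $\mathbb Z\wr_XH$ does.*

**Sources of ideas.** For $p=1$, the proof of Theorem A is a coarse Mayer–Vietoris argument in the spirit of [HRY, Ma]. Theorem 3.2(a) is a coarse form of the Poincaré–Miranda theorem. Quasi-retractions defined one lamp at a time appear in [FKLZ], where they reduce the problem to $B=\mathbb Z$. That reduction is unavailable for finite $B$. The resolution in Section 5 is modelled on those for discrete graph products [Di, Coh].

## 2. Preliminaries

### Metric spaces

For a set $X$, let $C_k(X)=R[X^{k+1}]$ for $k\ge0$, with the usual boundary $\partial$ and augmentation $\varepsilon:C_0(X)\to R$. A *reduced cycle* is a cycle of positive degree or an element of $\ker\varepsilon$. If $X\neq\emptyset$, every reduced cycle bounds, by coning. If $X$ is a metric space, let $C^d(X)$ be the subcomplex spanned by tuples of diameter $\le d$.

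A non-empty metric space $X$ has *type $\mathrm{FP}_m$ with control $\lambda$* if every reduced $k$-cycle of $C^d(X)$, for $0\le k<m$, bounds in $C^{\lambda(d)}(X)$. We take $\lambda$ non-decreasing with $\lambda(d)\ge d$, and write $\lambda^j$ for its $j$-th iterate.

**Lemma 2.1.** *Let $\phi:C(X)\to C(X)$ be an augmentation-preserving chain map. Suppose that there is a non-decreasing $\theta\geq 0$ with $\phi(\sigma)\in C(\mathcal N_{\theta(\operatorname{diam}\sigma)}(\sigma))$ for all tuples $\sigma$. Then for every cycle $z$ of $C^d(X)$, the cycle $\phi z-z$ bounds in $C^{d+2\theta(d)}(X)$.*

*Proof.* The complexes $C(\mathcal N_{\theta(\operatorname{diam}\sigma)}(\sigma))$ are acyclic, shrink on passing to faces of $\sigma$, and contain both $\sigma$ and $\phi\sigma$. By induction on degree, choose $D\sigma$ in this complex with $\partial D\sigma=\phi\sigma-\sigma-D\partial\sigma$. Then $\phi z-z=\partial Dz$. ∎

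**Lemma 2.2** (Alonso's argument). *A coarse retract of a space of type $\mathrm{FP}_m$ has type $\mathrm{FP}_m$.*

*Proof.* Let $i:K\to X$ and $\rho:X\to K$ be the two maps. Given a reduced cycle $z$ of $C^d(K)$ of degree $<m$, fill $i_*z$ in $X$ and apply $\rho_*$. This fills $(\rho i)_*z$ at a scale depending only on $d$. Now apply Lemma 2.1 to $(\rho i)_*$. ∎

### Groups and modules

Besides the quasi-retract theorem quoted above, we use the following results of [CC].

* **(F1)** [Corollary 3.12] Let $0\to M'\to M\to M''\to0$ be an exact sequence of discrete $RG$-modules and let $m\geq1$. If $M'$ is $\mathrm{FP}_{m-1}$ and $M$ is $\mathrm{FP}_m$, then $M''$ is $\mathrm{FP}_m$. If $M$ is $\mathrm{FP}_{m-1}$ and $M''$ is $\mathrm{FP}_m$, then $M'$ is $\mathrm{FP}_{m-1}$.
* **(F2)** [Propositions 3.4 and 3.13] Type $\mathrm F_m$ implies type $\mathrm{FP}_m(R)$. Type $\mathrm F_1$ is compact generation. For $m\ge2$, type $\mathrm F_m$ is equivalent to compact presentability together with type $\mathrm{FP}_m(\mathbb Z)$.
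* **(F3)** [Theorem 4.7 and Corollary 5.4] A compactly generated t.d.l.c. group has type $\mathrm{FP}_m(R)$ if and only if, with a word metric, it is a metric space of type $\mathrm{FP}_m$.

Statement (F3) is Brown's criterion for the Rips complexes of a Cayley–Abels graph. Lemma 2.2 lets us replace the vertex set of that graph by the group.

Type $\mathrm{FP}_1(R)$ implies compact generation. Indeed, for $O$ compact open, (F1) shows that $\ker(R[G/O]\to R)$ is generated by finitely many elements $g_iO-O$. This kernel therefore dies in $R[G/\langle O,g_i\rangle]$, so $O$ and the $g_i$ generate $G$.

**Lemma 2.3.** *Let $K$ be a closed subgroup of a compactly generated t.d.l.c. group $G$. If $K$, with the induced metric, is a space of type $\mathrm{FP}_m$, then $K$ is a group of type $\mathrm{FP}_m(R)$.*

*Proof.* We may assume $m\ge1$. Each $0$-cycle $(k)-(1)$ bounds in $C^{\lambda(0)}(K)$. Hence $K$ is generated by its intersection with the ball of radius $\lambda(0)$, which is compact. A word metric on $K$ and the induced metric are both left-invariant. In each of them, the bounded sets are exactly the relatively compact ones. So the identity is coarsely Lipschitz in both directions. Apply Lemma 2.2 and (F3). ∎

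**Lemma 2.4.**

*(a) Type $\mathrm{FP}_m$ for modules is preserved by finite direct sums, induction from open subgroups, restriction to open subgroups of finite index, and inflation along quotient maps with compact kernel.*

*(b) If $M_i$ is an $R$-free discrete $RG_i$-module of type $\mathrm{FP}_m$ for $i=1,2$, then $M_1\otimes_RM_2$ has type $\mathrm{FP}_m$ over $G_1\times G_2$.*

*(c) If a discrete $RG$-module $M$ has type $\mathrm{FP}_m$ over an open subgroup $G'$ of finite index, then it has type $\mathrm{FP}_m$ over $G$.*

*Proof.* (a) These operations are exact and preserve proper permutation modules and finite generation.

(b) The two augmented resolutions split over $R$. So the tensor product of the resolutions resolves $M_1\otimes M_2$. Also $R[G_1/O_1]\otimes R[G_2/O_2]=R[(G_1\times G_2)/(O_1\times O_2)]$.

(c) Choose a finitely generated proper permutation $RG$-module mapping onto $M$. If $m\ge1$, the kernel is $\mathrm{FP}_{m-1}$ over $G'$ by (F1). By induction it is $\mathrm{FP}_{m-1}$ over $G$. ∎

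In particular, $(*)^R_n$ may be read with either pointwise or setwise stabilisers.

## 3. Proof of Theorem A

Fix $Y\subseteq X$ and a surjection $c:Y\to\{0,1\}^p$. Let $\square$ be the cellular chain complex of $I^p$ over $R$. It is the $p$-th tensor power of the complex with $\partial I=\{1\}-\{0\}$, and its basis consists of the faces of $I^p$.

Define operators on $C(Y)$ by
$$\mu_i(y_0,\dots,y_k)=c_i(y_0)\,(y_0,\dots,y_k),\qquad \beta_i=\mu_i\partial-\partial\mu_i .$$
Then $\partial\beta_i=-\beta_i\partial$, and for $k\geq1$,
$$\beta_i(y_0,\dots,y_k)=\bigl(c_i(y_1)-c_i(y_0)\bigr)(y_1,\dots,y_k).$$
These operators preserve every $C(Y_E)$. Put $\beta=\beta_p\cdots\beta_1$. Then $\partial\beta=(-1)^p\beta\partial$, and
$$\beta(y_0,\dots,y_{p+k})=\prod_{i=1}^p\bigl(c_i(y_i)-c_i(y_{i-1})\bigr)\cdot(y_p,\dots,y_{p+k}).$$
So $\beta$ kills every tuple that is not full. In particular it kills $C(Y_E)$ for every proper face $E$.

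**Lemma 3.1.** *Let $f:\square\to C(Y)$ be an augmentation-preserving chain map with $f(E)\in C(Y_E)$ for all faces $E$. Then $\varepsilon\beta f(I^p)=1$.*

*Proof.* Put $E_j=I^j\times\{1\}^{p-j}$ and $w_j=\varepsilon\beta_j\cdots\beta_1f(E_j)$. Then $w_0=1$. For $j\geq1$, since $\varepsilon\partial=0$,
$$w_j=\varepsilon\mu_j\partial\beta_{j-1}\cdots\beta_1f(E_j)=(-1)^{j-1}\varepsilon\mu_j\beta_{j-1}\cdots\beta_1f(\partial E_j).$$
Consider the faces occurring in $\partial E_j$. A face on which a coordinate $i<j$ is constant contributes $0$, because of $\beta_i$. The face with $j$-th coordinate $0$ contributes $0$, because of $\mu_j$. The remaining term is $(-1)^{j-1}E_{j-1}$, and $\mu_j$ is the identity on $C(Y_{E_{j-1}})$. Hence $w_j=w_{j-1}$, and $w_p=1$. ∎

**Theorem 3.2.** *Let $0\le p\le n$. Suppose that each $Y_E$ has type $\mathrm{FP}_{n-p+\dim E}$ with control $\lambda$. Then:*

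*(a) there is a full tuple of diameter at most $\lambda^p(0)$;*

*(b) every core $Z$ of $(Y,c)$ has type $\mathrm{FP}_{n-p}$.*

*Proof.* (a) For each vertex $e$, let $f(e)$ be a point of $Y_e$. We define $f(E)\in C_j^{\lambda^j(0)}(Y_E)$ by induction on $j=\dim E$. The chain $f(\partial E)$ is a reduced $(j-1)$-cycle of $C^{\lambda^{j-1}(0)}(Y_E)$, and $j-1<n-p+j$. So we can take $f(E)$ to be a filling of it.

Lemma 3.1 gives $\beta f(I^p)\ne0$. Therefore a full tuple occurs in $f(I^p)$.

(b) Take $r$ and $s$ from (Z1) and (Z2), with $s$ non-decreasing.

*Step 1: a map from $Z$ to $Y$.* There is an augmentation-preserving chain map $\alpha:\square\otimes C(Z)\to C(Y)$ such that
$$\alpha(E\otimes\sigma)\in C\bigl(Y_E\cap\mathcal N_r(\sigma)\bigr)$$
for all faces $E$ and tuples $\sigma$. Indeed, these sets are non-empty by (Z1), and they shrink on passing to faces of $E$ or of $\sigma$. In degree $0$ choose a point of the set. In higher degrees cone off the reduced cycle $\alpha\partial(E\otimes\sigma)$ inside the set.

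*Step 2: a map back.* Choose $\nu:Y\to Z$ with $\operatorname{dist}(y,\nu y)\le\operatorname{dist}(y,Z)+1$, and put $\tau=\nu_*\beta$. By (Z2), $\nu$ moves the entries of a full tuple of diameter $\le d$ by at most $s(d)+1$. Since $\beta$ kills all other tuples,
$$\tau\bigl(C^d(Y)\bigr)\subseteq C^{d+2s(d)+2}(Z).\tag{1}$$

Define $\phi:C(Z)\to C(Z)$ by $\phi(\sigma)=\tau\alpha(I^p\otimes\sigma)$. Since $\tau$ kills $\alpha(\partial I^p\otimes\sigma)$,
$$\partial\phi\sigma=(-1)^p\tau\alpha\bigl(\partial I^p\otimes\sigma+(-1)^pI^p\otimes\partial\sigma\bigr)=\phi\partial\sigma .$$
Lemma 3.1, applied to $E\mapsto\alpha(E\otimes z_0)$ for each point $z_0\in Z$, shows that $\phi$ preserves the augmentation. So $\phi$ satisfies the hypotheses of Lemma 2.1 with $\theta(d)=r+s(d+2r)+1$.

*Step 3: filling a cycle.* Let $z\in C^d_k(Z)$ be a reduced cycle with $0\le k<n-p$. Put
$$a(E)=\alpha(E\otimes z)\in C^{d+2r}_{k+\dim E}(Y_E).$$
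Then $\partial a(E)=a(\partial E)$, and $a(e)$ is a reduced cycle for each vertex $e$.

By induction on $j=\dim E$, we construct chains
$$x(E)\in C_{k+j+1}^{\lambda^{j+1}(d+2r)}(Y_E)\qquad\text{with}\qquad\partial x(E)=a(E)-x(\partial E).$$
For $j=0$ the right-hand side is the reduced cycle $a(E)$. For $j>0$ it has positive degree, and its boundary is
$$a(\partial E)-\bigl(a(\partial E)-x(\partial\partial E)\bigr)=0.$$
In both cases it lies in $C^{\lambda^j(d+2r)}(Y_E)$ and has degree $k+j<n-p+j$. So $x(E)$ exists.

Since $\tau$ kills $x(\partial I^p)$, we obtain
$$\phi z=\tau a(I^p)=\tau\partial x(I^p)=(-1)^p\partial\,\tau x(I^p).$$
By (1), $\phi z$ bounds in $Z$ at a scale depending only on $d$. By Lemma 2.1, so does $\phi z-z$. Hence so does $z$. ∎

*Proof of Theorem A.* Let $X$ be any metric space of type $\mathrm{FP}_n$, and let $K$ be a retract of codimension $p$, with data $Y,c,Z$. By Lemma 2.2 the finitely many spaces $Y_E$ have type $\mathrm{FP}_n$, and we may choose a common control. By Theorem 3.2(b), $Z$ has type $\mathrm{FP}_{n-p}$. By Lemma 2.2, so does $K$. For groups, apply (F3) and Lemma 2.3. ∎

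## 4. Theorem B: necessity

Let $G=N\rtimes H=B\wr^A_\Gamma H$, and fix $b\in B\setminus A$.

For $v\in V$, the defining relations give a homomorphism $\pi_v:N\to B$. It sends $t_v$ to $t$, kills $B_w$ for $w\ne v$, and is the $v$-th projection on $U$. For $g=xh$ with $x\in N$ and $h\in H$, write $\bar g=h$, and call $\pi_v(g):=\pi_v(x)$ the *$v$-coordinate* of $g$.

**Proposition 4.1.** *Suppose that $G$ is compactly generated.*

*(a) $B$ and $H$ are compactly generated and are quasi-retracts of $G$.*

*(b) The pointwise stabiliser in $H$ of a $p$-clique is a retract of codimension $p$ of $G$.*

*(c) If $G$ has type $\mathrm{FP}_n(R)$ and $1\le p\le n$, then $H$ has finitely many orbits of $p$-cliques.*

*Proof.* The quotient $H$ of $G$ has a compact symmetric generating set $\Sigma_H$ containing $1$. For finite sets $T\subseteq B$ and $V_0\subseteq V$, consider the subgroup generated by
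$$\Sigma=\Sigma_H\cup U\cup\{t_w:t\in T,\ w\in V_0\}.$$
These subgroups are open, and they form a directed family with union $G$. By compact generation, one of them equals $G$. Fix such a $\Sigma$ with $T$ symmetric, $b\in T$ and $V_0\ne\emptyset$. Give $G$ its left-invariant word metric.

Right multiplication of $g$ by a generator has one of three effects.

1. An element $s\in\Sigma_H$ replaces $\bar g$ by $\bar gs$ and fixes all coordinates.
2. An element of $U$ fixes $\bar g$ and multiplies each coordinate on the right by an element of $A$.
3. An element $t_w$ fixes $\bar g$, multiplies the $\bar gw$-coordinate on the right by $t$, and fixes the other coordinates.

It follows that all coordinates lie in $\langle A\cup T\rangle$, so $A\cup T$ generates $B$. For $w\in V_0$, the maps $t\mapsto t_w$ and $\pi_w$ are $1$-Lipschitz and compose to the identity of $B$. Likewise the inclusion $H\to G$ and the map $g\mapsto\bar g$ are $1$-Lipschitz and compose to the identity of $H$. This proves (a).

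*The cube of a clique.* Let $S=\{v_1,\dots,v_p\}$ be a clique. Define $c:G\to\{0,1\}^p$ by setting $c_i(g)=0$ if and only if $\pi_{v_i}(g)\in A$. Moves 1 and 2 preserve $c$. Move 3 can change only the entry $c_i$ with $v_i=\bar gw$.

The elements $b_{v_i}$ commute, by (R3). For $e\in\{0,1\}^p$ put $b^e=\prod_i b_{v_i}^{e_i}$, and let
$$Y=\{b^eh:e\in\{0,1\}^p,\ h\in H\}.$$
Then $c(b^eh)=e$. We use the restriction of $c$ to $Y$ to define the sets $Y_E$.

For a face $E$, let $q_E:I^p\to E$ overwrite the coordinates that are constant on $E$ by their values there. Define
$$\rho_E:G\to Y_E,\qquad\rho_E(g)=b^{\,q_E(c(g))}\,\bar g .$$
This map is the identity on $Y_E$. It is also $1$-Lipschitz. Move 1 multiplies $\rho_E(g)$ on the right by $s$, and move 2 fixes it. Move 3 either fixes $\rho_E(g)=b^e\bar g$ or replaces it by
$$b^e\,b_{\bar gw}^{\pm1}\,\bar g=\rho_E(g)\,b_w^{\pm1}.$$
So each $Y_E$ is a $1$-Lipschitz retract of $G$.

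*Locating full tuples.* For an integer $d\geq0$, the set $V_d=\Sigma_H^dV_0$ is compact and discrete, hence finite.

Suppose that $\operatorname{dist}(g,g')\le d$ and $c_i(g)\ne c_i(g')$. A geodesic from $g$ to $g'$ then contains a move 3 that changes the $v_i$-coordinate. This move occurs at a point $g''$ with $\overline{g''}\in\bar g\Sigma_H^d$. Hence $v_i\in\bar gV_d$. Applying this for every $i$ gives
$$\bar g^{-1}S\subseteq V_d\quad\text{for every entry $g$ of a full tuple of diameter $\le d$.}\tag{2}$$

*Proof of (b).* Let $K$ be the pointwise stabiliser of $S$ in $H$. We show that it is a core of $(Y,c)$. It commutes with every $b^e$. So for $k\in K$ we have $\operatorname{dist}(k,b^ek)=|b^e|$, which gives (Z1).

There are finitely many maps $S\to V_d$. If $h^{-1}$ and $h'^{-1}$ agree on $S$, then $Kh=Kh'$. So $\{h\in H:h^{-1}S\subseteq V_d\}$ is a finite union of cosets $Kh_j$. By (2), every entry of a full tuple of diameter $\le d$ has the form $b^ekh_j=kb^eh_j$ with $k\in K$. It is therefore within $\max_{e,j}|b^eh_j|$ of $K$. This gives (Z2).

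*Proof of (c).* By (F3), the space $G$ has type $\mathrm{FP}_n$ with some control $\lambda$. Applying $\rho_E$ to fillings shows that every $Y_E$ has type $\mathrm{FP}_n$ with the same control $\lambda$, whatever the clique $S$.

Put $d=\lceil\lambda^p(0)\rceil$. By Theorem 3.2(a) and (2), every $p$-clique has an $H$-translate inside the fixed finite set $V_d$. ∎

Now suppose that $G$ has type $\mathrm{FP}_n(R)$. Then it is compactly generated. By Proposition 4.1(a) and Theorem A with $p=0$, the groups $B$ and $H$ have type $\mathrm{FP}_n(R)$. Pointwise clique stabilisers are open in $H$, hence closed in $G$. So Proposition 4.1(b), (c) and Theorem A give $(*)_n^R$.

If $G$ has type $\mathrm F_n$, then it has type $\mathrm{FP}_n(\mathbb Z)$, so $(*)_n^{\mathbb Z}$ holds. The groups $B$ and $H$ have type $\mathrm F_n$ by Proposition 4.1(a) and, for $n\ge2$, by [CC, Theorem 5.5]. This proves necessity in both parts of Theorem B.

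## 5. Theorem B: sufficiency

### Standard subgroups

For $W\subseteq V$, let $N_W$ be the open subgroup of $N$ generated by $U$ and the $B_v$ with $v\in W$. In this section the empty set counts as a clique.

**Lemma 5.1.** *The group $N_W$ is presented by $U$ and the $B_v$ for $v\in W$, subject to those relations (R1)–(R3) that involve only these groups. Consequently:*

*(a) if $S$ is a clique, then $N_S=B^S\times A^{V\setminus S}$;*

*(b) if $v,w\in W$ are distinct and non-adjacent, then $N_W=N_{W\setminus\{v\}}*_{N_{W\setminus\{v,w\}}}N_{W\setminus\{w\}}$.*

*Proof.* The group so presented is $\widetilde N_W=B^{\Gamma[W],A}\times A^{V\setminus W}$, where $\Gamma[W]$ is the induced subgraph. Killing $A^{V\setminus W}$ and the $B_v$ with $v\notin W$ defines a homomorphism $N\to B^{\Gamma[W],A}$. Together with the $\pi_v$ for $v\notin W$, it gives a homomorphism
$$N\to B^{\Gamma[W],A}\times B^{V\setminus W}.$$
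Its composite with $\widetilde N_W\to N$ is the inclusion. So $\widetilde N_W\to N_W$ is an isomorphism. Statements (a) and (b) follow by comparing presentations. ∎

### A resolution

Let $P=R[N/U]=R[G/UH]$, a discrete $RG$-module. Let $J=\ker(R[B/A]\to R)$. It is $R$-free and is an $R$-direct summand of $R[B/A]$.

For a clique $S$, Lemma 5.1(a) gives an $N_S$-submodule
$$J_S=\bigotimes_{v\in S}J\ \subseteq\ \bigotimes_{v\in S}R[B/A]=R[N_S/U]\ \subseteq\ P.$$
The $N$-submodule that it generates is
$$P_S=\bigoplus_{xN_S\in N/N_S}xJ_S.$$
We have $P_\emptyset=P$, and $hP_S=P_{hS}$ for $h\in H$.

If $S'\subseteq S$, then the $N_S$-span of $J_{S'}$ is
$$\bigotimes_{v\in S'}J\ \otimes\bigotimes_{v\in S\setminus S'}R[B/A].\tag{3}$$
This contains $J_S$, so $P_S\subseteq P_{S'}$.

Give the exterior algebra $\Lambda R[V]$ the differential
$$\delta(v_1\wedge\dots\wedge v_p)=\sum_i(-1)^{i-1}v_1\wedge\dots\wedge\widehat{v_i}\wedge\dots\wedge v_p,$$
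and let $G$ act on it through $H$. Then $(P\otimes\Lambda R[V],\,1\otimes\delta)$, with the diagonal action, is a complex of discrete $RG$-modules. By the remarks above it has a $G$-subcomplex $M$ given by
$$M_p=\bigoplus_{S\text{ a }p\text{-clique}}P_S\otimes\Lambda^pR[S].$$

**Proposition 5.2.** *The complex $M$ is a resolution of the trivial module $R$.*

*Proof.* For $W\subseteq V$, let $M^W$ be the subcomplex formed by the summands with $S\subseteq W$. The module $P_{\{v\}}$ is spanned by the elements $xt_vU-xU$ with $x\in N$ and $t\in B$. Hence $H_0(M^W)=R[N/N_W]$. In particular $H_0(M)=R$.

Since $M$ is the directed union of the $M^W$ with $W$ finite, it remains to show that these have no homology in positive degrees. We use induction on $|W|$.

Suppose that $W$ is a clique. By (3), $M^W$ is induced from the $N_W$-complex
$$\bigotimes_{v\in W}\bigl(J\hookrightarrow R[B/A]\bigr),$$
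where each factor lies in degrees $1$ and $0$. Over $R$, each factor is chain homotopy equivalent to $R$ in degree $0$. So the tensor product has no homology in positive degrees, and neither does $M^W$.

Otherwise choose distinct non-adjacent $v,w\in W$. Put $W_1=W\setminus\{v\}$, $W_2=W\setminus\{w\}$ and $W_0=W_1\cap W_2$. Every clique in $W$ lies in $W_1$ or $W_2$, so
$$0\to M^{W_0}\to M^{W_1}\oplus M^{W_2}\to M^W\to0$$
is exact. By induction, $H_i(M^W)=0$ for $i\ge2$, and
$$H_1(M^W)=\ker\bigl(R[N/N_{W_0}]\to R[N/N_{W_1}]\oplus R[N/N_{W_2}]\bigr).$$
This is the first homology of the graph with edge set $N/N_{W_0}$ and vertex set $N/N_{W_1}\sqcup N/N_{W_2}$. By Lemma 5.1(b), that graph is a disjoint union of Bass–Serre trees. So $H_1(M^W)=0$. ∎

### Sufficiency in part (1)

Assume that $B$ and $H$ have type $\mathrm{FP}_n(R)$ and that $(*)_n^R$ holds. We claim that $M_p$ has type $\mathrm{FP}_{n-p}$ for $0\le p\le n$.

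The module $M_0$ is induced from the trivial module of $U\rtimes H$, and $U$ is compact. So $M_0$ has type $\mathrm{FP}_n$ by Lemma 2.4(a).

Let $1\le p\le n$. Write $H_S$ and $H_{(S)}$ for the setwise and pointwise stabilisers of a clique $S$. The module $M_p$ is the direct sum of the pieces $xJ_S\otimes\Lambda^pR[S]$, indexed by the pairs $(S,xN_S)$. The group $G$ permutes these pairs, and the stabiliser of $(S,N_S)$ is the open subgroup $G_S=N_S\rtimes H_S$. Hence
$$M_p=\bigoplus_S\operatorname{Ind}_{G_S}^G\bigl(J_S\otimes\Lambda^pR[S]\bigr),$$
where $S$ runs over the finitely many orbit representatives of $p$-cliques.

The subgroup
$$N_S\rtimes H_{(S)}=B^S\times\bigl(A^{V\setminus S}\rtimes H_{(S)}\bigr)$$
is open of finite index in $G_S$. It acts on $J_S\otimes\Lambda^pR[S]$ through its quotient $B^S\times H_{(S)}$, and the kernel of this quotient map is compact. Over $B^S\times H_{(S)}$, the module is the external tensor product of $p$ copies of $J$ and the trivial $H_{(S)}$-module.

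By (F1), $J$ has type $\mathrm{FP}_{n-1}$ over $B$. By hypothesis, the trivial $H_{(S)}$-module has type $\mathrm{FP}_{n-p}$. The claim now follows from Lemma 2.4.

Put $\Omega_0=R$ and $\Omega_p=\operatorname{im}(M_p\to M_{p-1})$ for $p\ge1$. Then $\Omega_n$ is finitely generated, and Proposition 5.2 gives exact sequences
$$0\to\Omega_{p+1}\to M_p\to\Omega_p\to0 .$$
By (F1) and downward induction, $\Omega_p$ has type $\mathrm{FP}_{n-p}$. For $p=0$ this says that $G$ has type $\mathrm{FP}_n(R)$.

### Sufficiency in part (2)

By part (1), $G$ has type $\mathrm{FP}_n(\mathbb Z)$. This settles $n=1$. For $n\ge2$ it remains, by (F2), to show that $G$ is compactly presented. This is stated in [CC, Proposition 6.3]. We give the argument, following [Co1].

Let $V_0$ be a finite set of representatives of the vertex orbits. Choose finitely many triples $(v,w,h)\in V_0\times V_0\times H$ such that the pairs $\{v,hw\}$ represent the edge orbits. For $v\in V_0$, the group $L_v=A^{V\setminus\{v\}}\rtimes H_v$ is compactly generated, because $H_v$ has type $\mathrm{FP}_1(\mathbb Z)$.

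We claim that $G$ is the free product of $U\rtimes H$ and the groups $B_v$ for $v\in V_0$, modulo these relations:

* (R1) for $v\in V_0$;
* $[B_v,L_v]=1$ for $v\in V_0$;
* $[B_v,hB_wh^{-1}]=1$ for the chosen triples.

These relations hold in $G$. Conversely, in the group they define, the second family makes $t_{hv}:=ht_vh^{-1}$ well defined. Conjugating the three families by $H$ then gives all of (R1)–(R3). This yields an inverse to the natural map to $G$ and proves the claim.

The group $B$ is compactly presented. So is $U\rtimes H$, since compact presentability is closed under extensions [CH, Proposition 8.A.10]. Thus each has a presentation on a compact generating set with relators of bounded length. The three families above need only be imposed on $A$ and on compact generating sets of $B$ and the $L_v$. They therefore add relators of bounded length. Hence $G$ is compactly presented, and Theorem B is proved. ∎

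## 6. Sharpness of Theorem A

**Proposition 6.1.**

*(a) For all $1\le p\le n$, some discrete group of type $\mathrm F_n$ has a subgroup that is a retract of codimension $p$ and is not of type $\mathrm{FP}_{n-p+1}(\mathbb Z)$.*

*(b) Some discrete group that has type $\mathrm F_n$ for every $n$ has a subgroup that is a retract of codimension $1$ and is not finitely presented.*

*Proof.* (a) We use the following consequence of the theorems of Bieri–Renz [BR] and Meinert [Me]. Let $H$ be a finite direct product of free groups of rank two, and let $\psi:H\to\mathbb Z^q$ be surjective. Then $\ker\psi$ has type $\mathrm{FP}_k(\mathbb Z)$ if and only if every non-zero homomorphism $H\to\mathbb R$ factoring through $\psi$ is non-zero on at least $k+1$ of the factors.

Let $e_1,\dots,e_p$ be the standard basis of $\mathbb Z^p$. Form a list consisting of $n-p+1$ copies of $e_1$ and $n$ copies of each $e_i-e_{i+1}$, for $1\le i<p$. Let $H$ be a direct product of free groups of rank two, with one factor for each entry of the list. Define $\chi:H\to\mathbb Z^p$ by sending both generators of each factor to the corresponding entry. This map is surjective.

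Let $\Gamma$ have vertex set $\{1,\dots,p\}\times\mathbb Z$, with two vertices adjacent when their first entries differ. Let $H$ translate $\{i\}\times\mathbb Z$ by $\chi_i$. There are finitely many orbits of cliques. The stabiliser of a $q$-clique is the common kernel of $q$ of the $\chi_i$.

A linear form on $\mathbb R^p$ that is not a multiple of $x_1+\dots+x_p$ is non-zero on some $e_i-e_{i+1}$, hence on at least $n$ entries of the list. The form $x_1+\dots+x_p$ is non-zero on exactly $n-p+1$ entries. So stabilisers of $q$-cliques have type $\mathrm{FP}_{n-1}(\mathbb Z)$ for $1\le q<p$. The stabiliser $\ker\chi$ of a $p$-clique has type $\mathrm{FP}_{n-p}(\mathbb Z)$ but not $\mathrm{FP}_{n-p+1}(\mathbb Z)$.

By Theorem B, $(\mathbb Z/2)\wr_\Gamma H$ has type $\mathrm F_n$. By Proposition 4.1(b), $\ker\chi$ is a retract of codimension $p$ of it.

(b) Following an example in [KM], take a finitely generated right-angled Artin group $H$ with a subgroup $K$ that has type $\mathrm{FP}_\infty(\mathbb Z)$ but is not finitely presented [BB]. Let $\Gamma$ be the edgeless graph on $H/K$. Apply Theorem B and Proposition 4.1(b) to $(\mathbb Z/2)\wr_\Gamma H$. ∎

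By Theorem A, the subgroup in (a) is not a retract of any codimension smaller than $p$. In particular, it is not a quasi-retract.
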